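# The orbifold algebraic index theorem as a Chern–Weil transgression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the algebraic index theorem for symplectic orbifolds. The trace density is the top-degree part of the Chern character form of an explicit superconnection. Scaling Fedosov's connection form to zero changes the Chern character form by an exact form. What remains is computed by one first-order differential equation.

## 1. Introduction

Let $X$ be a compact symplectic orbifold and $E$ a complex orbifold vector bundle. Let $W_D$ be the Fedosov quantization of $\operatorname{End}E$ with Weyl curvature $\omega_\hbar$. The main theorem of Li and Yang [LY, §3.3] is the index formula

$$
\operatorname{Tr}(1)=\int_{\wedge X}e^{-\omega_\hbar/\hbar}\,
\frac{\hat A(\wedge X)\,\operatorname{Ch}_g(E)}{m\,\operatorname{Det}(1-g^{-1}e^{-R^\perp})}, \tag{1}
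$$

where $\wedge X$ is the inertia orbifold. All terms are defined in §2. The symbol $\operatorname{Det}$ denotes a square root of the real determinant, which is how the determinant is evaluated in [LY, §2.4]. Section 6 gives the version with a complex determinant.

**Known proofs.** For manifolds the theorem is due to Fedosov [F1] and Nest–Tsygan [NT]. Fedosov [F2] treated group actions. Fedosov, Schulze and Tarkhanov [FST] conjectured the orbifold formula, and Pflaum, Posthuma and Tang [PPT] proved it. The shortest general proofs we know start from the cocycle of Feigin, Felder and Shoikhet [FFS] and take one of two routes.

* The first route [FFS, CD, PPT] uses the Lie algebra cohomology of $N\times N$ matrices over the Weyl algebra, for large $N$, to show that the answer is an invariant polynomial. It then identifies the polynomial by evaluating configuration-space integrals.
* The second route [GLL, GLX, LY] uses Batalin–Vilkovisky quantization. In [GLX, LY] one extends the cocycle to the periodic cyclic complex and removes higher loops with a Gauss–Manin connection. One then sums the tree and one-loop Feynman graphs.

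Karabegov [K] gave a heat kernel proof for pseudo-Kähler manifolds.

**What is new.** Our contribution is the proof. We construct a supertrace and an affine family of superconnections with curvatures $F_t$ such that

* $e^{-\omega_\hbar/\hbar}\operatorname{Str}e^{F_1}$ has the trace density of $1$ as its top-degree part;
* $\operatorname{Str}e^{F_0}=\hat A\operatorname{Ch}_g(E)/\operatorname{Det}(1-g^{-1}e^{-R^\perp})$.

Formula (1) is then the usual transgression formula. We use no Hochschild, cyclic or Lie algebra cohomology, no limit in $N$ or $\hbar$, and no graphs. The normal factor, which [LY] takes from [F2], comes from the same calculation as $\hat A$. We also obtain the trace property and an explicit local primitive. The proof uses no result from the papers above.

**Sources of the ideas.** Superconnections and their transgression are due to Quillen [Q]. The auxiliary variables follow Mathai–Quillen [MQ]. Obtaining cocycles from Duhamel expansions is the idea of [JLO], and obtaining $\hat A$ from a Mehler formula is Getzler's [G]. Perrot [P] used a formal Gaussian supertrace on a bimodule to prove a different index theorem. Sharapov and Skvortsov [SS] derived the cocycle of [FFS] by doubling the variables. In the normal directions our functional is Fedosov's twisted trace [F2].

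## 2. Statement

Commutators are graded, and repeated upper and lower indices are summed. Orbifolds need not be effective.

### The Fedosov connection

Let $V=T^*X\otimes\mathbb C$, with Poisson pairing $\pi$. We identify $V$ with $TX\otimes\mathbb C$ using the symplectic form $\omega$. Let $W=\operatorname{Sym}V$, with the Moyal product

$$
e^ue^v=e^{\pi(u,v)/2}e^{u+v},\qquad\text{so that}\quad [u,v]=\pi(u,v)\quad(u,v\in V). \tag{2}
$$

Here $e^u$ is a generating series, and formulas involving it are read coefficientwise.

Fedosov's formal Weyl bundle, in which $[u,v]=\hbar\pi(u,v)$, embeds in $W((\nu))$ by $u\mapsto\nu u$ and $\hbar\mapsto\nu^2$. From now on all sections and forms are Laurent series in $\nu$. Linear maps are extended coefficientwise, and we omit $((\nu))$ from the notation.

Let $\nabla$ denote a symplectic connection together with a connection on $E$. Write $R$ and $R^E$ for the curvatures on $V$ and $E$. Choose local frames $u_a,u^a$ of $V$ with $\pi(u^a,u_b)=\delta^a_b$, and put

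$$
\hat R=\tfrac12\,u^a\,Ru_a. \tag{3}
$$

This is the homogeneous quadratic element with $[\hat R,u]=Ru$ for $u\in V$. Thus $\nabla^2=\operatorname{ad}(\hat R+R^E)$ on $W\otimes\operatorname{End}E$.

A Fedosov connection has the form $D=\nabla+\operatorname{ad}A$, where $A\in\Omega^1(X,W\otimes\operatorname{End}E)$ satisfies

$$
\hat R+R^E+\nabla A+A^2=\omega_\hbar/\hbar \tag{4}
$$

and $\omega_\hbar=-\omega+\hbar\omega_1+\cdots$ is a closed scalar 2-form. In the notation of [LY], $A=\gamma/\hbar$. The algebra $W_D$ consists of the $D$-flat sections.

### Sectors

A *sector* $Y$ is a connected component of $\wedge X$. Its charts are fixed-point sets $\tilde U^g$ with the action of the centralizer of $g$, where $(\tilde U,\Gamma)$ is a chart of $X$ and $g\in\Gamma$. Write $\dim Y=2k$, orient $Y$ by $\omega^k$, and let $m$ be the order of its generic isotropy group.

Pull all the data back to $Y$. Then $g$ is a parallel automorphism of $V$ and $E$. It acts on $W\otimes\operatorname{End}E$ and fixes $A$, $\hat R$, $R^E$ and the elements of $W_D$. There is a parallel, $\pi$-orthogonal splitting

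$$
V=V_0\oplus V_1,\qquad V_0=\ker(1-g)=TY\otimes\mathbb C,\qquad V_1=\operatorname{im}(1-g).
$$

Write $u=u'+u''$ accordingly, and put $R^\perp=R|_{V_1}$. Let $y^1,\dots,y^{2k}$ be a local Darboux frame of $V_0$. Put $\pi^{ij}=\pi(y^i,y^j)$, with $\pi^{2i-1,2i}=1$, and $\partial_j=\partial/\partial y^j$.

Let $c_g$ be the normalizing constant written $\det(1-g_\perp^{-1})$ in [LY]. It occurs on both sides of (1), and the proof works for any nonzero constant. Define

$$
\hat A(Y)=\det\nolimits_{V_0}\Big(\frac{R/2}{\sinh(R/2)}\Big)^{1/2},\qquad
\operatorname{Ch}_g(E)=\operatorname{tr}(ge^{R^E}),
$$

$$
\operatorname{Det}(1-g^{-1}e^{-R^\perp})=c_g\det\nolimits_{V_1}\Big(\frac{1-g^{-1}e^{-R}}{1-g^{-1}}\Big)^{1/2},
\qquad
I_Y=\frac{\hat A(Y)\operatorname{Ch}_g(E)}{\operatorname{Det}(1-g^{-1}e^{-R^\perp})}.
$$

The square roots have constant term $1$. As in [LY], we include no factors of $2\pi i$.

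### The trace

Define the propagator

$$
P_s(u,v)=(\tfrac12-s)\,\pi(u',v')+\pi\big(u'',(1-g)^{-1}v''\big).
$$

For $0=s_0\le s_1\le\dots\le s_n\le1$, define a multilinear form on $W\otimes\operatorname{End}E$ by

$$
\langle e^{v_0}C_0,\dots,e^{v_n}C_n\rangle_s
=\operatorname{tr}(C_0\cdots C_n\,g)\,
\exp\Big(\tfrac12\sum_iP_0(v_i,v_i)+\sum_{i<j}P_{s_j-s_i}(v_i,v_j)\Big), \tag{5}
$$

where $v_i\in V$ and $C_i\in\operatorname{End}E$. Differential forms in the entries are multiplied in the order written. The *trace density* of $a\in W_D$ is the $2k$-form

$$
\mu_Y(a)=\frac{(-1)^k}{c_g}\sum_{\sigma\in S_{2k}}\operatorname{sgn}\sigma
\int_{0\le s_1\le\dots\le s_{2k}\le1}
\langle a,\partial_{\sigma(1)}A,\dots,\partial_{\sigma(2k)}A\rangle_s\,ds. \tag{6}
$$

For compact $X$, put $\operatorname{Tr}(a)=\sum_Y\frac1m\int_Y\mu_Y(a)$.

This is the trace of [PPT] and [LY], written out. The $V_0$ factor gives the cocycle of [FFS, §2.3], and the $V_1$ factor is Fedosov's twisted trace of the product of the entries. The tangent, normal and matrix factors are called $\tau_0$, $\tau_1$ and $\operatorname{tr}_g$ in [LY, §2.5]. Conventions for orienting the circle and for the overall constant vary in the literature. Our constant is the one required by the leading term of (1).

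**Theorem.** *On every sector $Y$ of a symplectic orbifold $X$:*

1. *$\mu_Y(1)$ differs from the degree-$2k$ part of $e^{-\omega_\hbar/\hbar}I_Y$ by an exact form;*
2. *$\mu_Y(ab-ba)$ is exact for all $a,b\in W_D$.*

*Consequently, if $X$ is compact, then $\operatorname{Tr}$ is a trace and (1) holds. Both conclusions hold for each sector separately.*

Fix a sector $Y$ for the rest of the proof.

## 3. A supertrace

Adjoin even variables $\xi_1,\dots,\xi_{2k}$ and odd variables $\eta_1,\dots,\eta_{2k}$. Both families transform as the frame dual to $(y^i)$, carry the dual connection, and are fixed by $g$. Form the superalgebra

$$
\mathcal B=\Omega\big(Y,\;W\otimes\operatorname{End}E\otimes\mathbb C[\xi]\otimes\Lambda[\eta]\big).
$$

The $\xi_i$ are central, and the $\eta_i$ anticommute with odd forms. The elements

$$
Q=\eta_iy^i,\qquad H=\xi_iy^i
$$

are globally defined, parallel and $g$-invariant. The square $Q^2=\frac12\pi^{ij}\eta_i\eta_j$ is central, and $Q^{2k}/k!=\eta_1\cdots\eta_{2k}$.

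We form exponentials in the larger algebra in which power series in $\xi$ are allowed. Put $b(s)=e^{sH}be^{-sH}$. This automorphism preserves $\mathcal B$, because

$$
y^j(s)=y^j+s\,\xi_i\pi^{ij}
$$

and the other generators are fixed.

The $\eta_i$ and the forms of positive degree generate a nilpotent ideal of $\mathcal B$. For even $N$ in this ideal, Duhamel's formula is a finite sum:

$$
e^{s(H+N)}=\sum_{n\ge0}\Big(\int_{0\le s_1\le\dots\le s_n\le s}N(s_1)\cdots N(s_n)\,ds_1\cdots ds_n\Big)e^{sH}
\;\in\;\mathcal Be^{sH}. \tag{7}
$$

It follows by iterating $\frac{d}{ds}(e^{s(H+N)}e^{-sH})=e^{s(H+N)}e^{-sH}N(s)$. Every curvature we exponentiate has the form $H+N$. Once the factor $e^H$ is removed, all dependence on parameters below is polynomial, so no questions of convergence arise.

Extend $\pi$ by zero to $U=V\oplus\operatorname{span}(\xi_i)$. Extend $P_0$ to a bilinear form $G$ on $U$ by

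$$
G(\xi_i,y^j)=G(y^j,\xi_i)=-\delta_i^j,
$$

letting $\xi_i$ pair to zero with every $\xi_j$ and with $V_1$. Define a linear functional $\varepsilon$ on $W[\xi]$ by $\varepsilon(e^u)=e^{G(u,u)/2}$ for $u\in U$. Finally, define $\operatorname{Str}:\mathcal Be^H\to\Omega(Y)$ by

$$
\operatorname{Str}(be^H)=c_g^{-1}\cdot\big(\text{coefficient of }\eta_1\cdots\eta_{2k}\text{ in }\varepsilon\operatorname{tr}(bg)\big).
$$

This does not depend on the frame. It plays the role of integration over $y,\xi,\eta$.

We need three identities for $u,v\in U$:

$$
G(u,v)-G(v,u)=\pi(u,v),\qquad G(u(s),v(s))=G(u,v),\qquad G(u,v)=G\big(v,(gu)(1)\big). \tag{8}
$$

They are immediate if one argument is a $\xi_i$, or if one lies in $V_0$ and the other in $V_1$. On $V_0$ they follow from

$$
G(y^i(s),y^j(t))=(\tfrac12+s-t)\,\pi^{ij}. \tag{9}
$$

On $V_1$, the first holds because the $\pi$-adjoint of $(1-g)^{-1}$ is $(1-g^{-1})^{-1}=1-(1-g)^{-1}$. The second is trivial there. The third follows from the first, since $G(v,gu)=G(v,u)-\pi(v,u)$.

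Equation (2) and the first identity in (8) give Wick's formula

$$
\varepsilon(e^{v_0}\cdots e^{v_n})=\exp\Big(\tfrac12\sum_iG(v_i,v_i)+\sum_{i<j}G(v_i,v_j)\Big),\qquad v_i\in U. \tag{10}
$$

**Lemma 1.**

(a) *For homogeneous $x\in\mathcal Be^{sH}$ and $x'\in\mathcal Be^{(1-s)H}$,*
$$\operatorname{Str}(xx')=(-1)^{|x||x'|}\operatorname{Str}\big(x'g(x)\big).$$

(b) *For $x\in\mathcal Be^H$,*
$$\operatorname{Str}(\nabla x)=d\operatorname{Str}x,\qquad
\operatorname{Str}(\partial x/\partial\eta_i)=0,\qquad
\operatorname{Str}(\partial x/\partial\xi_i)=0.$$

*Proof.* (a) Applying the third identity in (8) twice shows that $u\mapsto(gu)(1)$ preserves $G$. Hence (10) gives $\varepsilon(e^ue^v)=\varepsilon(e^ve^{(gu)(1)})$. For matrices, $\operatorname{tr}(CC'g)=\operatorname{tr}(C'(gCg^{-1})g)$.

So $S(b)=\operatorname{Str}(be^H)$ satisfies $S(bb')=\pm S(b'\,(gb)(1))$, with the Koszul sign. The second identity in (8) gives $S(b(s))=S(b)$. For $x=be^{sH}$ and $x'=b'e^{(1-s)H}$ we obtain

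$$
\operatorname{Str}(xx')=S\big(b\,b'(s)\big)=\pm S\big(b'(s)\,(gb)(1)\big)=\pm S\big(b'\,(gb)(1-s)\big)=\pm\operatorname{Str}\big(x'g(x)\big).
$$

(b) The first formula holds because $H$, $G$, $g$ and $Q^{2k}$ are parallel. The second holds because an $\eta$-derivative has no term of top degree in $\eta$. For the third, note that

$$
\frac{\partial e^H}{\partial\xi_i}=\int_0^1y^i(s)\,ds\;e^H=y^i(\tfrac12)\,e^H .
$$

By (9) and the definition of $G$, we have $G(u,y^i(\frac12))=-\partial u/\partial\xi_i$ for all $u\in U$. By (10), $\varepsilon(e^uv)=G(u,v)\varepsilon(e^u)$. Therefore $\varepsilon\big(\partial b/\partial\xi_i+b\,y^i(\frac12)\big)=0$ for $b=e^u$, and hence for all $b$. This is the third formula. ∎

Suppose $K=H+N$ is $g$-invariant, and let a prime denote a parameter derivative or the derivation $\xi_i\,\partial/\partial\xi_i$. Then Lemma 1(a) gives

$$
\operatorname{Str}\big((e^K)'\big)=\int_0^1\operatorname{Str}\big(e^{sK}K'e^{(1-s)K}\big)\,ds=\operatorname{Str}(K'e^K). \tag{11}
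$$

**Lemma 2.** *Let $F=H+Q^2+[Q,A]$. For $a\in W_D$, the degree-$2k$ part of $\operatorname{Str}(ae^F)$ is $\mu_Y(a)$.*

*Proof.* We have $[Q,A]=\theta^j\partial_jA$, where $\theta^j=\eta_i\pi^{ij}$. Since $\det(\pi^{ij})=1$, we have $\theta^1\cdots\theta^{2k}=\eta_1\cdots\eta_{2k}$.

Expand $e^F$ by (7). A term of form degree $2k$ has exactly $2k$ factors $[Q,A]$. These use up all the $\eta$'s, so no factor $Q^2$ occurs. Moving the $\theta$'s to the left of the 1-forms gives the sign $(-1)^{k(2k-1)}=(-1)^k$. Putting them in order gives $\operatorname{sgn}\sigma$. Finally, (9) and (10) give

$$
\varepsilon\operatorname{tr}\big(a_0\,a_1(s_1)\cdots a_n(s_n)\,g\big)=\langle a_0,\dots,a_n\rangle_s
\qquad(a_i\in W\otimes\operatorname{End}E).
$$

The result is (6). ∎

## 4. A Mehler formula

**Lemma 3.** $\operatorname{Str}\exp(H+Q^2+R^E+\hat R)=I_Y$.

*Proof.* Put

$$
K=H+Q^2+R^E+t\hat R,\qquad \varphi(b)=\operatorname{Str}(be^K),\qquad Z(t)=\varphi(1).
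$$

Then $Z$ is a polynomial in $t$ whose coefficients are even forms. Since $H$, $Q^2$ and $R^E$ commute, $Z(0)=c_g^{-1}\operatorname{Ch}_g(E)$. By (11) and Lemma 1(b),

$$
\dot Z=\varphi(\hat R),\qquad
0=\operatorname{Str}\frac{\partial}{\partial\xi_i}(\xi_ie^K)=2kZ+\varphi(H). \tag{12}
$$

Let $L=\operatorname{ad}K$. It kills the $\xi_i$, and $Lu=[H,u]+tRu$ for $u\in V$. The element $[H,u]$ is a linear combination of the $\xi_i$, and it vanishes for $u\in V_1$. Hence $L^ju=L(tR)^{j-1}u$ for $j\geq1$, and $L=tR$ on $V_1$. Define

$$
M=\frac{tR}{ge^{tR}-1}.
$$

On $V_0$ this means the power series $x/(e^x-1)$ evaluated at $tR$. On $V_1$ the denominator is invertible, because $g-1$ is. On each summand the formulas for $L$ give

$$
(e^Lg-1)Mu=Lu.
$$

Let $v,w$ be $V$-valued even forms. Lemma 1(a) gives $\varphi(wv)=\operatorname{Str}(ve^Kgw)=\varphi(v\,e^Lgw)$. Subtracting $\varphi(vw)$ yields

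$$
\pi(w,v)\,Z=\varphi\big(v\,(e^Lg-1)w\big).
$$

Take $w=Mu_a$ and $v=u^a$, and sum over $a$. Since $u^a[H,u_a]=H$ and $u^aRu_a=2\hat R$, we get

$$
-(\operatorname{tr}M)\,Z=\varphi(u^aLu_a)=\varphi(H)+2t\,\varphi(\hat R).
$$

Together with (12), this says

$$
2t\dot Z=(2k-\operatorname{tr}M)\,Z. \tag{13}
$$

Logarithmic differentiation shows that the invertible polynomial

$$
z(t)=\det\nolimits_{V_0}\Big(\frac{tR}{1-e^{-tR}}\Big)^{1/2}
\det\nolimits_{V_1}\Big(\frac{1-g^{-1}e^{-tR}}{1-g^{-1}}\Big)^{-1/2}
$$

also satisfies (13), and $z(0)=1$. So the polynomial $Z/z$ is constant, and $Z(1)=Z(0)z(1)$. Since $\operatorname{tr}_{V_0}R=0$, the first factor of $z(1)$ is $\hat A(Y)$. Thus $Z(1)=I_Y$. ∎

## 5. Proof of the theorem

Consider the odd derivation

$$
\kappa=\xi_i\frac{\partial}{\partial\eta_i}-(\nabla^2\eta_i)\frac{\partial}{\partial\xi_i}.
$$

Its coefficients are the identity tensor and the curvature tensor. It is therefore globally defined, and the Bianchi identity gives $\nabla\kappa+\kappa\nabla=0$. Its square equals $-\nabla^2$ on the $\xi_i$ and $\eta_i$, and vanishes on $W\otimes\operatorname{End}E$. So $\mathbf d=\nabla+\kappa$ satisfies

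$$
\mathbf d^2=\operatorname{ad}(\hat R+R^E),\qquad \mathbf d(\hat R+R^E)=0,\qquad \mathbf dQ=H. \tag{14}
$$

Moreover,

$$
\kappa x=\frac{\partial}{\partial\eta_i}(\xi_ix)-\frac{\partial}{\partial\xi_i}\big((\nabla^2\eta_i)x\big),
$$

so Lemma 1(b) gives $\operatorname{Str}(\mathbf dx)=d\operatorname{Str}x$.

Define the superconnections $\mathbb D_t=\mathbf d+\operatorname{ad}(Q+tA)$, with curvatures

$$
\begin{aligned}
F_t&=\hat R+R^E+\mathbf d(Q+tA)+(Q+tA)^2\\
&=H+Q^2+t[Q,A]+\big(\hat R+R^E+t\nabla A+t^2A^2\big).
\end{aligned}
$$

From (14) we get the usual identities

$$
\mathbb D_t^2=\operatorname{ad}F_t,\qquad \mathbb D_tF_t=0,\qquad \dot F_t=\mathbb D_tA.
$$

Since $Q+tA$ is $g$-invariant, Lemma 1(a) gives $\operatorname{Str}[Q+tA,x]=0$. Hence $\operatorname{Str}(\mathbb D_tx)=d\operatorname{Str}x$.

**Part 1.** By (11),

$$
\frac d{dt}\operatorname{Str}e^{F_t}=\operatorname{Str}\big((\mathbb D_tA)e^{F_t}\big)=\operatorname{Str}\mathbb D_t(Ae^{F_t})=d\operatorname{Str}(Ae^{F_t}).
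$$

At $t=0$, Lemma 3 gives $\operatorname{Str}e^{F_0}=I_Y$. At $t=1$, Fedosov's equation (4) gives $F_1=F+\omega_\hbar/\hbar$. Integrate over $t$ and multiply by the closed form $e^{-\omega_\hbar/\hbar}$:

$$
\boxed{\;\operatorname{Str}e^F=e^{-\omega_\hbar/\hbar}I_Y+d\Big(e^{-\omega_\hbar/\hbar}\int_0^1\operatorname{Str}(Ae^{F_t})\,dt\Big).\;} \tag{15}
$$

By Lemma 2, the degree-$2k$ part of (15) is the first assertion.

**Part 2.** Since $\omega_\hbar$ is central and closed, $\mathbb D_1^2=\operatorname{ad}F$ and $\mathbb D_1F=0$. For $a,b\in W_D$ we have $\mathbb D_1a=[Q,a]$ and $\mathbb D_1[Q,b]=\mathbb D_1^2b=[F,b]$. Using $[e^F,b]=\int_0^1e^{sF}[F,b]e^{(1-s)F}ds$, we obtain

$$
d\int_0^1\operatorname{Str}\big(ae^{sF}[Q,b]e^{(1-s)F}\big)\,ds
=\operatorname{Str}\big(a[e^F,b]\big)+\int_0^1\operatorname{Str}\big([Q,a]e^{sF}[Q,b]e^{(1-s)F}\big)\,ds .
$$

The first term on the right is $\operatorname{Str}((ba-ab)e^F)$, by Lemma 1(a). In the argument of the last supertrace, the $\eta$-degree of every monomial exceeds its form degree by at least $2$. That term therefore has no component of form degree $2k$. By Lemma 2, $\mu_Y(ab-ba)$ is exact.

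If $X$ is compact, it has finitely many sectors, and each is compact. Stokes' theorem then gives the trace property and formula (1), sector by sector. ∎

The primitive in (15) is a local expression in the data. So if $X$ is noncompact and two sets of data $(E,\nabla,A)$ agree outside a compact set, (15) also gives the index formula for their difference.

## 6. The normal determinant

Choose a compatible $g$-invariant complex structure on the normal bundle $\mathcal N$ of $Y$, and take $c_g=\det_{\mathcal N}(1-g^{-1})$, the complex determinant. Characteristic classes do not depend on the connection, so we may compute them with a $g$-invariant unitary one. Then $V_1=\mathcal N\oplus\mathcal N^*$. The identity

$$
\frac{1-ge^{R}}{1-g}=e^{R}\,\frac{1-g^{-1}e^{-R}}{1-g^{-1}}
$$

gives

$$
\operatorname{Det}(1-g^{-1}e^{-R^\perp})=e^{\frac12\operatorname{tr}_{\mathcal N}R^\perp}\det\nolimits_{\mathcal N}(1-g^{-1}e^{-R^\perp}).
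$$

Thus (1) holds with the complex determinant in the denominator, provided $\omega_\hbar|_Y$ is replaced by $\omega_\hbar+\frac\hbar2\operatorname{tr}_{\mathcal N}R^\perp$. This is the change in (4) caused by using Wick ordering instead of Weyl ordering for the normal part of $\hat R$.

The shift cannot be dropped. Let $X=\mathbb{CP}^2/\mathbb Z_2$, where the generator changes the sign of one coordinate. Let $E$ be the trivial line bundle and $Y$ the sector of the fixed line. Then $g=-1$ on $\mathcal N=\mathcal O(1)$. On $Y$ we have $\operatorname{Det}=2\cosh(R^\perp/2)=2$, whereas the complex determinant is $1+e^{-R^\perp}=2-R^\perp$. Since $\int_YR^\perp\neq0$, the two integrals differ, while the other sectors contribute equally under both readings. So with the Weyl curvature (4), the determinant in (1) must be read as in §2.
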